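\documentclass{article}

\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Op}{Op}

\begin{document}

\title{On the algebraic first integrals of the Vlasov--Poisson system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the analog of Bruns' theorem for the Vlasov--Poisson system: in every dimension, and for both signs of the force,
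each conserved quantity that depends algebraically on the distribution function is a function of the classical ones.
The conserved quantities are {\em not} assumed to be local, and their kernels may be arbitrary distributions.
In dimension $d\ge 2$ we obtain the same classification for a large class of radial potentials, and we also find all
polynomial first integrals of the corresponding Hartree equations.
\end{abstract}

\section{Introduction}
In this paper we determine all conservation laws of the Vlasov--Poisson system that are algebraic in the distribution
function. We work in an algebra of nonlocal polynomial functionals, and we test a conserved functional on states made of
separated clouds of particles, which feel each other only through their exterior fields.

The Vlasov equation on $\R^d$, $d\ge 1$, with a radial pair potential $V$ reads
\begin{equation}\label{eq:vlasov}
f_t+v\cdot\nabla_xf-\nabla U_f\cdot\nabla_vf=0,\qquad U_f:=V*\rho_f,\qquad\rho_f(x):=\int f(x,v)\,dv.
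\end{equation}
The {\em Vlasov--Poisson system} is the case of the Newton kernel, $\Delta V=\pm\delta$. Write $z=(x,v)$ and put
\begin{gather*}
C_k:=\int f^k\,dz\quad(k\ge 1),\qquad P_i:=\int v_if\,dz,\qquad J_{ij}:=\int(x_iv_j-x_jv_i)f\,dz\quad(i<j),\\
K:=\frac12\int|v|^2f\,dz,\qquad W:=\frac12\int U_f\rho_f\,dx,\qquad H:=K+W,\\
Q_i:=\int x_if\,dz,\qquad D:=\int x\cdot v\,f\,dz,\qquad I:=\frac12\int|x|^2f\,dz.
\end{gather*}
Since $\dot Q=P$, the equation has the {\em classical} first integrals
\begin{equation}\label{eq:classical}
H,\qquad P_i,\qquad J_{ij},\qquad Q_iP_j-Q_jP_i,\qquad C_k.
\end{equation}
If $V=c|x|^{-2}$, which is the Newton kernel for $d=4$, one has in addition $\dot I=D$ and $\dot D=2H$. This produces a few
more integrals, such as Jacobi's $4HI-D^2$.

Statistical theories of collisionless relaxation, starting with \cite{LB}, take into account no invariants other than the
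classical ones. For the Newtonian $n$-body problem, Bruns \cite{Bruns} proved in 1887 that there are no further algebraic
integrals. For its continuum limit this leads to two questions which, to our knowledge, have been open in every dimension:

\begin{itemize}
\item[1)] Does the Vlasov--Poisson system conserve a polynomial functional of $f$, possibly a {\em nonlocal} one, that is not
generated by the classical integrals?
\item[2)] Do new integrals appear when {\em rational} or {\em algebraic} functionals are admitted?
\end{itemize}

Both answers turn out to be {\em negative}. To state this precisely, let $\cD:=C^\infty_c(\R^{2d},\R)$.
A {\em polynomial functional} is a map $F:\cD\to\C$ of the form
\begin{equation}\label{eq:polynomial}
F=\sum_{n=0}^NF_n,\qquad F_n(f)=\langle T_n,f^{\otimes n}\rangle,
\end{equation}
where the {\em kernel} $T_n$ is an arbitrary symmetric distribution on $(\R^{2d})^n$. We put no restriction on its support,
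its singularities, or its growth. These functionals form a graded integral domain $\cP$. The time derivative along
\eqref{eq:vlasov},
\[
(XF)(f):=dF(f)\big(-v\cdot\nabla_xf+\nabla U_f\cdot\nabla_vf\big),
\]
maps $\cP$ to itself by the Schwartz kernel theorem. It is a derivation, so it extends uniquely to the field of fractions of
$\cP$ and to the algebraic closure of this field. A {\em polynomial}, {\em rational}, or {\em algebraic first integral} is an
element of the respective ring that is annihilated by $X$. Our main result is the following theorem, whose proof is completed in
Section \ref{sec:classification}.

\begin{theorem}\label{th:VP}
Let $d\ge 1$ and let $V$ be the Newton kernel with either sign.
\begin{itemize}
\item[(i)] If $d\ne 4$, the polynomial first integrals are exactly the polynomials in the quantities \eqref{eq:classical}.
\item[(ii)] If $d=4$, they are exactly the polynomials $\Phi$ in $H,P,J,C_k,Q,D,I$ such that
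\[
\big(P\cdot\partial_Q+D\,\partial_I+2H\,\partial_D\big)\Phi=0.
\]
\item[(iii)] Every rational first integral is a quotient of two polynomial first integrals.
\end{itemize}
\end{theorem}

\begin{remark}\label{rem:positive}
Nothing changes if one considers only non-negative solutions. Every $f\in\cD$ is the initial value of a local smooth compactly
supported solution of the Vlasov--Poisson system. If $F/G$ is constant along the non-negative ones wherever $G\ne 0$, then
$G\,(G\,XF-F\,XG)$ vanishes for all $f\ge 0$. It then vanishes identically, because for any $f\in\cD$ there is $g\in\cD$ with
$f+sg\ge 0$ for all large $s$.
\end{remark}

If we apply $X$ to the monic minimal equation of an algebraic first integral, we get an equation of lower degree.
The coefficients of the minimal equation are therefore rational first integrals, and we obtain the analog of Bruns' theorem.

\begin{corollary}\label{coro:bruns}
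Every algebraic first integral of the Vlasov--Poisson system is an algebraic function of finitely many of the integrals
listed in Theorem \ref{th:VP} (i), (ii).
\end{corollary}

For $d\ge 2$ the proof uses very little about the potential. Consider the following conditions.

\begin{itemize}
\item[(V1)] $V\in L^1_{loc}(\R^d)$ is real and radial, and $V(x)=o(|x|^2)$ as $|x|\to\infty$.
\item[(V2)] $V*\mu\ne 0$ for every compactly supported distribution $\mu\ne 0$.
\end{itemize}

\noindent Condition (V2) holds whenever the support of the Fourier transform of $V$ has an interior point. Thus the Newton
kernels, $\log|x|$, the powers $|x|^\alpha$ with $-d<\alpha<2$, $\alpha\ne 0$, the Yukawa potentials, and all non-zero compactly
supported radial potentials in $L^1$ are allowed.

\begin{theorem}\label{th:general}
Assume that $d\ge 2$ and that $V$ satisfies (V1) and (V2). If $V$ is not of the form $c|x|^{-2}+c'$, then the conclusions (i)
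and (iii) of Theorem \ref{th:VP} hold for \eqref{eq:vlasov}. If $V=c|x|^{-2}$, then the conclusions (ii) and (iii) hold.
\end{theorem}

\noindent The constant $c'$ does not affect the equation, so these two cases are exhaustive.

\begin{remark}\label{rem:sharp}
Some hypotheses on $V$ are needed. For $V=|x|^2/2$ each of the functionals
$\int v_iv_jf\,dz+C_1\int x_ix_jf\,dz-Q_iQ_j$ is conserved. For $d=1$ and $V=\delta$ equation \eqref{eq:vlasov} is the kinetic
form of the Benney system, which has infinitely many non-classical polynomial integrals \cite{Benney,Zakharov}.
A restriction on the integrals is needed too. Small solutions of the Vlasov--Poisson system on $\R^3$ have a limiting velocity
distribution as $t\to\infty$ \cite{IPWW}, and this limit is constant along each orbit. Our results say nothing about
transcendental integrals of this kind.
\end{remark}

The method also applies to the Hartree equation
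\begin{equation}\label{eq:hartree}
iu_t=-\tfrac12\Delta u+(V*|u|^2)\,u,
\end{equation}
which includes the Schr\"odinger--Newton equation. Here a polynomial functional is a finite sum of terms
$\langle T,u^{\otimes a}\otimes\bar u^{\otimes b}\rangle$, where $u\in C^\infty_c(\R^d,\C)$ and $T$ is a distribution.
It is a first integral if its derivative along the vector field \eqref{eq:hartree} vanishes. The quantities $C_1,P,J,K,Q,D,I$
are defined by replacing $\int ef\,dz$ with $\int\bar u\Op(e)u\,dx$, where $\Op$ is the Weyl quantization, and $W$ is defined
with $\rho=|u|^2$.

\begin{theorem}\label{th:hartree}
Under the assumptions of Theorem \ref{th:general}, the polynomial first integrals of \eqref{eq:hartree} are given by the same
lists (i) and (ii), with the $C_k$, $k\ge 2$, omitted.
\end{theorem}

Let us describe the proof. We split $X=A+Y$ into the free transport $A$, which preserves the degree in $f$, and the interaction
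$Y$, which raises it by one. Because the sum \eqref{eq:polynomial} terminates, a first integral must be polynomial in the
velocities in a suitable sense. Its {\em lowest} term $F_m$ is then a polynomial in local functionals. In the equation
$AF_{m+1}=-YF_m$ we eliminate the unknown $F_{m+1}$ by an explicit differential operator. For $d\ge 2$ the resulting condition
forces $F_m$ to be classical. For $d=1$ all velocity moments pass this test, and they are ruled out at the next order by triple
collisions.

\medskip

\noindent{\em Related work.} Bruns' theorem was extended by Painlev\'e \cite{Painleve}, and a complete proof with
generalizations is given in \cite{JT}. Additive integrals of many-particle systems were studied by Gurevich and Suhov
(see \cite{GS,Gurevich}). These results do not apply here, since a functional with a singular kernel, such as $C_2$, cannot be
evaluated on point masses. For the Hamiltonian structure of the Vlasov equation and the algebra of its known invariants we refer
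to \cite{MNPRS,Morrison}, and for its Casimirs to \cite{YHM}. Integrable Vlasov-type equations with local interactions are
classified in \cite{OPS}. For ideal fluids, Serre \cite{Serre} found the conserved integrals of local densities of first order.

Several ideas below have classical sources. Testing the lowest term of an integral on resonances goes back to Poincar\'e
\cite{Poincare}, and was developed for dispersive waves by Zakharov and Schulman \cite{ZS}. The reduction to integrals that are
polynomial in the velocities, and the use of complex null directions, have counterparts in Bruns' proof. Our elimination operator
is a variant of the Saint-Venant operator \cite{Sharafutdinov}. The role of three-body resonances in dimension one is familiar
from kinetic theory \cite{FCP}. We use two algebraic theorems, from \cite{ESS} and \cite{DML}, which are stated in
Section \ref{sec:classification}.

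\medskip

\noindent{\em Organization of the paper.} Section \ref{sec:order} shows that first integrals have finite order in the
velocities, and Section \ref{sec:free} describes their lowest terms. The obstructions for $d\ge 2$ and for $d=1$ are derived in
Sections \ref{sec:two-body} and \ref{sec:three-body}. Theorems \ref{th:VP} and \ref{th:general} are proved in
Section \ref{sec:classification}, and Theorem \ref{th:hartree} in Section \ref{sec:hartree}. Three elementary lemmas are collected
in the Appendix. Conditions (V1) and (V2) are assumed throughout.

\section{Functionals of finite order}\label{sec:order}
In this section we show that a polynomial first integral is automatically polynomial in the velocities. In order to treat
rational integrals later, we consider the more general equation $XF=\lambda F$.

For $h\in C^\infty(\R^{2d},\C)$ put $\{h,f\}:=\nabla_xh\cdot\nabla_vf-\nabla_vh\cdot\nabla_xf$ and
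$(L_hF)(f):=dF(f)\{h,f\}$. The derivation $L_h$ acts on kernels as the vector field
\begin{equation}\label{eq:L_h}
\sum_i\big(\nabla_vh(z_i)\cdot\nabla_{x_i}-\nabla_xh(z_i)\cdot\nabla_{v_i}\big),
\end{equation}
and $[L_g,L_h]=L_{\{h,g\}}$. We have $X=A+Y$, where
\[
A:=L_{|v|^2/2},\qquad(YF)(f):=(L_UF)(f)\big|_{U=U_f}.
\]
The derivation $A$ generates the free flow $f^t(x,v):=f(x-tv,v)$. For real $U=U(x)$ the derivation $L_U$ generates the
{\em kicks} $f\mapsto f(x,v+s\nabla U(x))$. The $L_U$ commute with each other, and kicks do not change $\rho_f$.

We say that $F\in\cP$ has {\em finite order} if there is an integer $M$ such that $L_U^MF=0$ for all $U\in C^\infty(\R^d,\R)$.
Such functionals form a graded subalgebra $\cN\subseteq\cP$.

\begin{proposition}\label{prop:order}
Assume that $F,\lambda\in\cP$, $F\ne 0$, and $XF=\lambda F$. Then $\lambda$ is a constant and $F\in\cN$.
\end{proposition}

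\begin{proof}[Proof of Proposition \ref{prop:order}]
Write $F=F_m+\dots+F_N$ with $F_m,F_N\ne 0$. A comparison of degrees gives $\lambda=\lambda_0+\lambda_1$, with $\lambda_0$
constant and $\lambda_1$ linear, and
\begin{equation}\label{eq:chain}
(Y-\lambda_1)F_N=0,\qquad(Y-\lambda_1)F_{n-1}=-(A-\lambda_0)F_n,\qquad AF_m=\lambda_0F_m.
\end{equation}

{\em Step 1: $\lambda_1(f)$ depends only on $\rho_f$.} Let $\cD_0:=\{f\in\cD\,|\,\rho_f=0\}$. Let $a\ge 0$ be the least integer for
which the coefficient $c(f,g)$ of $s^a$ in $F_N(f+sg)$ is not identically zero on $\cD_0\times\cD$. For $f\in\cD_0$ we have
\[
(YF_N)(f+sg)=s\,(L_{U_g}F_N)(f+sg)=O(s^{a+1}),
\]
because kicks are linear maps that preserve $\cD_0$. The first equation in \eqref{eq:chain} gives $\lambda_1(f)\,c(f,g)=0$ on
$\cD_0\times\cD$. Hence $\lambda_1$ vanishes on $\cD_0$.

{\em Step 2: nilpotency.} For $g\in\cD$ put $\Lambda_g:=L_{U_g}-\lambda_1(g)$. These operators commute and are linear in $g$.
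By Step 1 they do not change when $g$ is kicked. Therefore
\[
\big((Y-\lambda_1)^aG\big)(f)=(\Lambda_f^aG)(f),\qquad G\in\cP,\quad a\ge 0.
\]
We claim that
\begin{equation}\label{eq:claim}
(Y-\lambda_1)^aG=0,\quad\deg G\le N\qquad\Longrightarrow\qquad\Lambda_g^{a+N}G=0\quad\text{for all }g\in\cD.
\end{equation}
Indeed, for $b\ge a$ the functional $\Lambda_f^bG$ vanishes at $f$ and at every kick of $f$. Thus
$(\Lambda_h^j\Lambda_f^bG)(f)=0$ for all $h\in\cD$ and $j\ge 0$. Take $f=g+sh$, so that $\Lambda_g=\Lambda_f-s\Lambda_h$. Then
\[
(\Lambda_g^{a+N}G)(g+sh)=\sum_{j>N}\binom{a+N}{j}(-s)^j\big(\Lambda_h^j\Lambda_f^{a+N-j}G\big)(f)=O(s^{N+1}).
\]
The left side is a polynomial in $s$ of degree at most $N$, so it is zero. Since $h$ is arbitrary, \eqref{eq:claim} follows.

The threefold commutator of $L_U$ with $A$ vanishes. Hence, if $\Lambda_g^MF_n=0$ for all $g$, then
$\Lambda_g^{M+2}(A-\lambda_0)F_n=0$ for all $g$, and \eqref{eq:chain} gives $(Y-\lambda_1)^{M+3}F_{n-1}=0$. By \eqref{eq:claim} and
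descending induction on $n$ we find $M$ such that $\Lambda_g^MF=0$ for all $g\in\cD$.

{\em Step 3: $\lambda_1=0$.} By polarization, any product of $M$ operators $\Lambda_g$ annihilates $F$. A longest product that does
not annihilate $F$ yields $G\ne 0$ with $L_{U_g}G=\lambda_1(g)G$ for all $g$. Choose $f_*$ with $G(f_*)\ne 0$. Then
$\mu(U):=(L_UG)(f_*)/G(f_*)$ is a compactly supported distribution on $\R^d$, and $\lambda_1(g)=\mu(U_g)$. By (V2) and the
Hahn--Banach theorem the potentials $U_g$ are dense in $C^\infty(\R^d,\R)$. Consequently
\begin{equation}\label{eq:mu}
(L_U-\mu(U))^MF=0\qquad\text{for all }U\in C^\infty(\R^d,\R).
\end{equation}
It remains to show that $\mu=0$. If $m=0$, this is the constant term of \eqref{eq:mu}. Let $m\ge 1$ and
$(z_1,\dots,z_m)\in\supp T_m$. If $U$ vanishes near $x_1,\dots,x_m$, then \eqref{eq:L_h} and \eqref{eq:mu} give $\mu(U)=0$.
Thus $\supp\mu\subseteq\{x_1,\dots,x_m\}$.

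For linear $U$, \eqref{eq:mu} is a constant coefficient differential equation for $T_m$ along a common translation of all the
velocities. So $\supp T_m$ is invariant under such translations, and it contains a point at which all $v_i\ne 0$. It is also
invariant under the free flow, by the last equation in \eqref{eq:chain}. Hence $\supp\mu\subseteq\{x_1+tv_1,\dots,x_m+tv_m\}$ for
all $t$. Letting $t\to\infty$ we see that $\supp\mu$ is empty.
\end{proof}

\section{First integrals of the free transport}\label{sec:free}
In this section we describe the functionals of finite order that are conserved by the free flow.

For an open set $\Omega\subseteq\R^{2d}$ let $\Loc(\Omega)$ be the space of functionals
$\ell(f)=\int p(z,f,\partial f,\dots)\,dz$ on $C^\infty_c(\Omega)$, where $p$ is a polynomial in $f$ and its derivatives, with
smooth coefficients and no term of degree zero. We write $\delta\ell$ for the variational derivative. It is again a differential
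polynomial, it determines $\ell$, and
\begin{equation}\label{eq:L_h-local}
(L_h\ell)(f)=\int h\,\{f,\delta\ell(f)\}\,dz.
\end{equation}
Let $\cL\subseteq\Loc(\R^{2d})$ consist of the functionals whose coefficients are polynomials in $z$, and let $\cS\subseteq\cP$ be
the unital algebra generated by $\cL$. By Lemma \ref{lem:free}, the algebra generated by $\Loc(\Omega)$ is the symmetric algebra
$\Sym\Loc(\Omega)$. The restriction $\cL\to\Loc(\Omega)$ is injective for $\Omega\ne\emptyset$. Hence $\cS=\Sym\cL$, and a non-zero
element of $\cS$ does not vanish identically on $C^\infty_c(\Omega)$.

A change of variables shows that, for $\ell\in\cL$, the value of $\ell$ at $f(x,v+s\nabla U)$ is a polynomial in $s$ whose degree
is bounded independently of $f$ and $U$. The same is true of $\ell(f^t)$ as a function of $t$. Thus $\cS\subseteq\cN$, and $A$ is
locally nilpotent on $\cS$.

\begin{proposition}\label{prop:free}
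If $G\in\cN$ is homogeneous, $G\ne 0$, and $AG=\lambda_0G$ with $\lambda_0\in\C$, then $G\in\cS$ and $\lambda_0=0$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop:free}]
Let $T$ be the kernel of $G$, and let $m\ge 1$ be its degree. The free flow multiplies $T$ by constants. Conjugating $L_U$ by this
flow, we find $M$ such that
\begin{equation}\label{eq:star}
L_{U(x+tv)}^MT=0\qquad\text{for all }U\text{ and all }t\in\R.
\end{equation}
The kernels of the elements of $\cS$ also have this property, since their orbits under the free flow span finite dimensional
subspaces of $\cS\subseteq\cN$.

For a partition $\pi$ of $\{1,\dots,m\}$ into $|\pi|$ blocks, let $\Delta_\pi$ be the subspace on which $z_i=z_j$ whenever $i$ and $j$
lie in the same block. Let $\Delta_\pi^\circ\subseteq\Delta_\pi$ be the subset on which there are no other coincidences. It is
connected, because $2d\ge 2$. Suppose that a symmetric $T$ satisfies \eqref{eq:star} and is supported in
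$\bigcup_{|\pi|\le r}\Delta_\pi$. For $r=m$ the support condition is empty. We show that $r$ can be lowered by one after subtracting
the kernel of an element of $\cS$.

Let $|\pi|=r$. As coordinates we take one phase point $y_b=(x_b,v_b)$ from each block $b$, and the differences $w$ between the
other points of the block and $y_b$. Near $\Delta_\pi^\circ$ the distribution $T$ is supported in $\Delta_\pi$. So it is a locally
finite sum
\begin{equation}\label{eq:T_pi}
\sum_\alpha a_\alpha(y)\,\partial^\alpha\delta(w)
\end{equation}
with uniquely determined distributions $a_\alpha$ on $\Delta_\pi^\circ$ \cite[Theorem 2.3.5]{Hormander}. Fix a point of
$\Delta_\pi^\circ$, and two values of $t$ for which the $r$ points $x_b+tv_b$ are distinct. Let $U(x)=\kappa\cdot x$ near one of
these points and $U=0$ near the others. By \eqref{eq:L_h}, near the fixed point $L_{U(x+tv)}$ is the constant vector field
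$\kappa\cdot(t\nabla_{x_b}-\nabla_{v_b})$. Such fields span all the $y$-directions. By \eqref{eq:star}, each $a_\alpha$ is locally
a polynomial.

Since $\Delta_\pi^\circ$ is connected, each $a_\alpha$ is a single polynomial, and only finitely many are non-zero. Thus
\eqref{eq:T_pi} defines a distribution $T_\pi$ on the whole space. The sum $\sum_{|\pi|=r}T_\pi$ is symmetric by uniqueness, and it
is the kernel of an element of $\cS$. Its difference with $T$ is supported in $\bigcup_{|\pi|\le r-1}\Delta_\pi$. After $m$ steps we
obtain $G\in\cS$. Finally, $\lambda_0=0$ because $A$ is locally nilpotent on $\cS$.
\end{proof}

For $G\in\cS$ let $E(G)$ be the smallest subspace $E\subseteq\cL$ with $G\in\Sym E$. It is finite dimensional. If $G$ is homogeneous
and $AG=0$, then $E(G)$ is invariant under the scaling of $f$ and under the free flow. In this case we choose a homogeneous basis
$\ell=(\ell_a)$ of $E(G)$ and write
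\begin{equation}\label{eq:minimal}
G=\Phi(\ell),\qquad\Phi_a:=\partial\Phi/\partial\ell_a.
\end{equation}
By the minimality of $E(G)$, the polynomials $\Phi_a$ are {\em linearly independent}.

\section{The two-body obstruction in dimension $d\ge 2$}\label{sec:two-body}
In this section we assume that $d\ge 2$, and we find which integrals of the free transport survive the interaction to first order.

\begin{proposition}\label{prop:two-body}
Let $G\in\cS$ be homogeneous with $AG=0$, and assume that $YG=-AG'$ for some $G'\in\cN$. Then $G$ is a polynomial in
$C_k,P,J,K,Q,D,I$. It does not involve $D$ or $I$ unless $V=c|x|^{-2}+c'$.
\end{proposition}

We begin by eliminating $G'$. Let $O_0,O_1,O_2\subseteq\R^d$ be open balls with disjoint closures. We regard any $F\in\cP$ as the
functional $F(f_0+f_1+f_2)$ of three clouds $f_i\in C^\infty_c(O_i\times\R^d)$. A superscript $(i)$ means that a derivation acts
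on $f_i$ only, so that $A=A^{(0)}+A^{(1)}+A^{(2)}$. For a coordinate index $1\le j\le d$ put
\[
\Pi_j:=L_{v_j},\qquad B_j:=L_{-x_j}.
\]
These derivations differentiate the coefficients of a local functional with respect to $x_j$ and $v_j$, respectively. We have
$[B_j^{(i)},A]=\Pi_j^{(i)}$, and all other commutators among $A$, $B^{(i)}_j$, $\Pi^{(i)}_j$ vanish.

\begin{lemma}\label{lem:elimination}
Let $G'\in\cN$. For all large $M$, independently of the balls, we have $\cE_jAG'=0$, where
\[
\cE_j:=\sum_{s=0}^M\frac{(-1)^s}{s!}\big(\Pi_j^{(2)}\big)^{M-s}A^s\big(B_j^{(2)}\big)^s.
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:elimination}]
We drop the indices. Taking $U=-x_j$ on $O_2$ and $U=0$ on $O_0\cup O_1$, we get $B^MG'=0$. Since $B^sA=AB^s+s\,\Pi B^{s-1}$, the sum
for $\cE A$ telescopes to $\frac{(-1)^M}{M!}A^{M+1}B^M$.
\end{proof}

By Lemma \ref{lem:quadric} there is a quadric $\Sigma=\{\kappa\in\C^d\setminus\{0\}\,|\,\kappa\cdot\kappa=c_0\}$ such that, for every
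polynomial $p$,
\begin{equation}\label{eq:Sigma}
p(\partial)V=0\ \text{ on }\R^d\setminus\{0\}\qquad\Longrightarrow\qquad p|_\Sigma=0.
\end{equation}
For the Newton kernel $\Sigma$ is the null cone. The next lemma lets us replace the exterior field of a cloud by the exponentials
$e^{\kappa\cdot x}$, $\kappa\in\Sigma$.

\begin{lemma}\label{lem:exponentials}
Let $G$ be as in Proposition \ref{prop:two-body}, and let $\ell_*\in E(G)$ have degree $k$. Put $R:=1$ if $k\ge 2$, and
$R:=\Pi_pB_q-\Pi_qB_p$, with any indices $p,q$, if $k=1$. Then $R\,L_{e^{\kappa\cdot x}}\ell_*=0$ for all $\kappa\in\Sigma$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:exponentials}]
We have $YG=\sum_{i,i'}S_{ii'}$, where $S_{ii'}$ is $L^{(i)}_UG$ evaluated at $U=U_{f_{i'}}$. The coefficients of $G$ are
polynomials. So for some $n$, independent of the balls, both $(\Pi_j^{(1)})^n$ and $(\Pi_j^{(2)})^n$ annihilate $G$. Then
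\[
\Theta_j:=\big(\Pi_j^{(1)}\Pi_j^{(2)}\big)^n
\]
annihilates every $S_{ii'}$ for which $1$ or $2$ is missing from $\{i,i'\}$. By Lemma \ref{lem:elimination},
$\Theta_j\cE_j(S_{12}+S_{21})=0$.

Take the part of this identity that is linear in $f_2$. As a functional of $f_1$ it lies in $\Sym\Loc(O_1\times\R^d)$. Our
operators preserve both the degree in $f_1$ and the number of local factors. We keep the component that has one local factor, of
degree $k$. In the notation \eqref{eq:minimal} this gives $\Theta_j\cE_j(S'+S'')=0$, where
\[
S':=\sum_{\deg\ell_a=k}\Phi_a(\ell(f_0))\,(L_{U_{f_2}}\ell_a)(f_1),
\]
$S''=0$ for $k\ge 2$, and $S''$ is $S'$ with $f_1$ and $f_2$ exchanged for $k=1$.

The operator $R^{(1)}$ commutes with $A$, and hence with $\Theta_j\cE_j$. It annihilates $S''$, which depends on $f_1$ only through
$\rho_{f_1}$. Similarly $B_j^{(2)}S'=0$, so that $\cE_jS'=(\Pi_j^{(2)})^MS'$. The derivation $\Pi^{(2)}_j$ replaces $U_{f_2}$ by
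$-\partial_jU_{f_2}$, and the functionals $\Phi_a(\ell(f_0))$ are linearly independent. We conclude that
\begin{equation}\label{eq:exterior}
\Pi_j^nR\,L_U\ell_*=0\ \text{ on }C^\infty_c(O_1\times\R^d)\qquad\text{for }U=\partial_j^{n+M}V*\rho,\quad\rho\in C^\infty_c(O_2).
\end{equation}

Fix a point $z=(x,v)$ and a jet of $f$ at $z$. The value at $z$ of the variational derivative of $\Pi_j^nR\,L_U\ell_*$ has the form
$p(\partial)U(x)$, with a polynomial $p$ that does not depend on $U$. In \eqref{eq:exterior} we can take for $O_2$ any ball whose
closure avoids $x$, and for $O_1$ a small ball around $x$. Hence $p(\partial)\partial_j^{n+M}V=0$ on $\R^d\setminus\{0\}$.

Given $\kappa\in\Sigma$, choose $j$ with $\kappa_j\ne 0$. Then $p(\kappa)=0$ by \eqref{eq:Sigma}, for every $z$ and every jet. This
means that $\Pi_j^nR\,L_{e^{\kappa\cdot x}}\ell_*=0$. The coefficients of $R\,L_{e^{\kappa\cdot x}}\ell_*$ are polynomials times
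$e^{\kappa\cdot x}$. On such functionals $\Pi_j-\kappa_j$ is locally nilpotent, so $\Pi_j$ is injective. The lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:two-body}]
{\em Step 1: elements of degree $k\ge 2$.} Let $\ell_*\in E(G)$ have degree $k\ge 2$, and put
\[
\Gamma:=\{\omega\in\C^{2d}\,|\,L_{e^{\omega\cdot z}}\ell_*=0\}.
\]
This is an algebraic set, since $e^{-\omega\cdot z}\delta(L_{e^{\omega\cdot z}}\ell_*)$ is polynomial in $\omega$. By
Lemma \ref{lem:exponentials} and the invariance of $E(G)$ under the free flow, it contains $(\kappa,t\kappa)$ for all
$\kappa\in\Sigma$ and $t\in\R$. We have $\{e^{\omega\cdot z},e^{\omega'\cdot z}\}=\sigma(\omega,\omega')e^{(\omega+\omega')\cdot z}$,
where $\sigma$ is the symplectic form, and
\[
\sigma\big((\kappa,t\kappa),(\kappa',t'\kappa')\big)=(t'-t)\,\kappa\cdot\kappa'.
\]

If $\omega,\omega'\in\Gamma$ and $\sigma(\omega,\omega')\ne 0$, then repeated commutators give $\omega'+n\omega\in\Gamma$ for all
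integers $n\ge 0$. Hence $\omega'+\C\omega\subseteq\Gamma$. Applying this twice and taking the closure, we see that $\Gamma$ contains
the plane spanned by $\omega$ and $\omega'$. In the same way, if a subspace $S$ lies in $\Gamma$ and $\omega\in\Gamma$ is not
$\sigma$-orthogonal to $S$, then $S+\C\omega\subseteq\Gamma$.

By Lemma \ref{lem:quadric} (ii) and the preceding paragraph, some subspace of $\Gamma$ contains a vector $(\kappa',t'\kappa')$ with
$\kappa'\in\Sigma$. Let $S$ be a maximal one. If $\kappa\in\Sigma$ and $\kappa\cdot\kappa'\ne 0$, then $S$ contains $(\kappa,t\kappa)$
for all $t\ne t'$, and hence for all $t$. By Lemma \ref{lem:quadric} (ii) this propagates to all $\kappa\in\Sigma$, and
$S=\C^{2d}$. Now \eqref{eq:L_h-local} shows that the Fourier transform of $\{f,\delta\ell_*(f)\}$ vanishes for every $f$. By
Lemma \ref{lem:casimir}, $\ell_*$ is a multiple of $C_k$.

{\em Step 2: elements of degree one.} Let $\int ef\,dz\in E(G)$, where $e$ is a polynomial, and put $\mathsf{h}:=\nabla_v^2e$.
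Lemma \ref{lem:exponentials} says that
\begin{equation}\label{eq:hessian}
(\kappa+\nabla_x)\wedge(\mathsf{h}\kappa)=0,\qquad\kappa\in\Sigma.
\end{equation}
Since $\Sigma=-\Sigma$, the terms $\kappa\wedge\mathsf{h}\kappa$ and $\nabla_x\wedge(\mathsf{h}\kappa)$ vanish separately. By the first
relation, every $\kappa\in\Sigma$ is an eigenvector of the symmetric matrix $\mathsf{h}(z)$. Non-orthogonal eigenvectors have equal
eigenvalues, so $\mathsf{h}=a(z)\,\mathrm{Id}$ by Lemma \ref{lem:quadric} (ii). The second relation gives $\nabla_xa=0$. Moreover,
$\partial_{v_i}a=\partial_{v_j}\mathsf{h}_{ij}=0$ for $j\ne i$. Hence
\begin{equation}\label{eq:e}
e=\tfrac12a|v|^2+b(x)\cdot v+c(x),\qquad a\in\C.
\end{equation}
The space $E(G)$ is $A$-invariant, so $v\cdot\nabla_xe$ and $(v\cdot\nabla_x)^2e$ also have the form \eqref{eq:e}. It follows that
the symmetric part of $\nabla b$, and then $\nabla^2c$, are constant scalar matrices. Thus $\int ef\,dz$ is a linear combination of
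$C_1,P,J,K,Q,D,I$. This proves the first statement.

{\em Step 3: the variables $D$ and $I$.} Write now $G=\Phi(C,P,J,K,Q,D,I)$. In these variables
$A=P\cdot\partial_Q+D\partial_I+2K\partial_D$. Hence $A\Phi_K=-2\Phi_D$ and $A\Phi_D=-\Phi_I$. The derivation $Y$ annihilates
$C_k,P,J,Q,I$, and
\[
YK=-AW,\qquad YD=2W-\widetilde W,\qquad\widetilde W:=\frac12\int(\widetilde V*\rho_f)\rho_f\,dx,\qquad
\widetilde V:=x\cdot\nabla V+2V.
\]
It follows that
\[
A\big(G'-\Phi_KW\big)=\Phi_D\widetilde W,\qquad G'-\Phi_KW\in\cN.
\]
Apply $\Theta_j\cE_j$ with large $n$ and $M$, and keep the part that is linear in $f_1$ and in $f_2$. As in the proof of
Lemma \ref{lem:exponentials}, only the interaction between $f_1$ and $f_2$ survives, and we get
\[
\Phi_D(f_0)\int\big(\partial_j^{2n+M}\widetilde V*\rho_{f_2}\big)\rho_{f_1}\,dx=0,\qquad 1\le j\le d.
\]
If $\Phi_D\ne 0$, then $\widetilde V$ is a polynomial on $\R^d\setminus\{0\}$. Since $V$ is radial, it is then the sum of
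$c|x|^{-2}$ and a radial polynomial, and this polynomial is constant by (V1). If $\Phi_D=0$, then also $\Phi_I=-A\Phi_D=0$.
\end{proof}

\section{The three-body obstruction in dimension one}\label{sec:three-body}
In this section $d=1$ and $V=\gamma|x|$ with $\gamma\ne 0$. The force outside a cloud is now locally constant and carries too little
information, so we let the clouds cross. We will use the following consequence of finite order.

Let $G'\in\cN$, and suppose that the supports of $f$ and $g$ have disjoint projections to the $x$-axis. Taking $U=x$ near the second
projection and $U=0$ near the first, we get $dG'(f)\,\partial_v^Mg=0$. Since $\partial_v(g^t)=((\partial_v-t\partial_x)g)^t$, it
follows that
\begin{equation}\label{eq:separated}
dG'(f^t)\big((\partial_v-t\partial_x)^Mg\big)^t=0\quad\text{if $\supp f^t$ and $\supp g^t$ have disjoint $x$-projections.}
\end{equation}
For a polynomial $p(v)$ put $K_p:=\int p(v)f\,dz$.

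\begin{lemma}\label{lem:crossing}
Let $G\in\cS$ be homogeneous with $AG=0$, and assume that $YG=-AG'$ for some $G'\in\cN$. Then $G$ is a polynomial in the $C_k$,
$k\ge 2$, and the moments $K_{v^j}$, $j\ge 0$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:crossing}]
We use the notation \eqref{eq:minimal}. Let $e_a$ be the kernel of $\ell_a$ if $\deg\ell_a=1$, and let $e_a:=0$ otherwise. Outside
$\supp f$ the variational derivative $\delta G(f)$ equals the polynomial $e:=\sum_a\Phi_a(\ell(f))e_a$. Differentiating
$YG=\sum_a\Phi_a\,Y\ell_a$, we find that at a point $(y,u)\notin\supp f$
\[
\delta(YG)(f)(y,u)\equiv\int V(x-y)\{f,\delta G(f)\}\,dz-U_f'(y)\,\partial_ue(y,u).
\]
Here $\equiv$ denotes equality modulo polynomials in $(y,u)$ whose degree is bounded in terms of $G$.

Assume that $\supp f\subseteq\{v<u\}$, and put $r:=x-y$ and $w:=u-v>0$. Since $AG=0$, we have $\delta G(f^t)=(\delta G(f))^t$.
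Therefore
\[
\delta(YG)(f^t)(y+tu,u)\equiv\gamma\int|r-tw|\,\{f,\delta G(f)\}\,dz
+\gamma\,(\partial_u-t\partial_y)e(y,u)\int\operatorname{sgn}(r-tw)f\,dz.
\]
For $\tau>|r|/w$ the integrals of $|r-tw|$, $\operatorname{sgn}(r-tw)$, and $t\operatorname{sgn}(r-tw)$ over $[-\tau,\tau]$ are
$r^2/w+w\tau^2$, $2r/w$, and $r^2/w^2-\tau^2$. So for large $\tau$ the integral of the last display over $[-\tau,\tau]$ is
$\equiv\gamma\cJ$, where
\[
\cJ:=\sum_a\Phi_a(\ell(f))\,\psi_a(f),\qquad
\psi_a(f):=(L_{r^2/w}\ell_a)(f)+\int\Big(\frac{2r}{w}\,\partial_ue_a(y,u)-\frac{r^2}{w^2}\,\partial_ye_a(y,u)\Big)f\,dz.
\]

On the other hand, the same time integral equals $\Xi_{-\tau}-\Xi_\tau$, where $\Xi_t$ is the distribution
$g\mapsto dG'(f^t)g^t$ in the variables $(y,u)$. Fix a small neighborhood of $(y,u)$. For large $\tau$, \eqref{eq:separated} gives
$(\partial_u\mp\tau\partial_y)^M\Xi_{\pm\tau}=0$ there. After increasing $M$, independently of $f$, we obtain
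$(\partial_u^2-\tau^2\partial_y^2)^M\cJ=0$ for all large $\tau$. Since $\cJ$ does not depend on $\tau$, we get
$\partial_u^n\cJ=0$ for all $n\ge 2M$.

For fixed $(y,u)$, the relation $\sum_a\Phi_a(\ell)\,\partial_u^n\psi_a=0$ holds in $\Sym\Loc(\{v<u\})$. The $\Phi_a$ are linearly
independent, so the components of $\partial_u^n\psi_a$ in a complement of $E(G)$ vanish. Thus $\partial_u^n\psi_a\in E(G)$, and
$\partial_u^n\delta\psi_a$ is polynomial in $v$. But $\delta\psi_a$ is a finite sum $\sum_{j\in\mathbb{Z}}q_jw^j$, where the $q_j$ are
polynomials in $x,v,y$ and the jet of $f$. For large $n$ its $n$-th derivative in $u$ tends to zero as $v\to-\infty$, and so it
vanishes. Hence $q_j=0$ for $j<0$. In other words, $\delta\psi_a$ has no pole at $w=0$.

If $\deg\ell_a\ge 2$, then $\delta\psi_a$ contains only negative powers of $w$, so $\psi_a=0$. Expand
$\int r^2w^{-1}\{f,\delta\ell_a(f)\}\,dz=0$ in powers of $y$ and $1/u$. This gives $L_{x^iv^j}\ell_a=0$ for $i\le 2$ and all $j$.
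Since $\{x^2,x^iv^{j+1}\}=2(j+1)x^{i+1}v^j$, the same holds for all $i$. So all moments of the compactly supported function
$\{f,\delta\ell_a(f)\}$ vanish. By Lemma \ref{lem:casimir}, $\ell_a$ is a multiple of some $C_k$.

If $\deg\ell_a=1$, then
\[
\delta\psi_a=\frac{r^2}{w^2}\big(\partial_xe_a(x,v)-\partial_ye_a(y,u)\big)
-\frac{2r}{w}\big(\partial_ve_a(x,v)-\partial_ue_a(y,u)\big).
\]
The absence of a double pole gives $e_a=\alpha(v)x+p(v)$. The residue is then $-3r^2\alpha'(v)$, so $\alpha$ is constant. Thus $G$ is a
polynomial in $Q$, the $C_k$, and the moments. Finally, $0=AG=P\,\partial G/\partial Q$ shows that $Q$ does not occur.
\end{proof}

\begin{proposition}\label{prop:three-body}
The lowest term $F_m$ of a non-zero polynomial first integral $F$ is a polynomial in $C_k$, $P$, and $K$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop:three-body}]
By Propositions \ref{prop:order} and \ref{prop:free} and Lemma \ref{lem:crossing}, we have $F\in\cN$, and $F_m$ is a polynomial
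$\Phi$ in the $C_k$, $k\ge 2$, and the $K_{v^j}$. Put $\Phi_j:=\partial\Phi/\partial K_{v^j}$, and suppose that $\Phi_j\ne 0$ for some
$j\ge 3$. For a polynomial $p$ define
\[
b_p(v,v'):=\frac{p'(v)-p'(v')}{v-v'},\qquad W_p:=\frac12\iint V(x-x')\,b_p(v,v')f(z)f(z')\,dz\,dz'\in\cN.
\]
Then $YK_p=-AW_p$, so that $X(K_p+W_p)=YW_p$.

Let $F^\sharp$ be obtained from $\Phi$ by replacing each $K_{v^j}$ with $K_{v^j}+W_{v^j}$, and put $F':=F-F^\sharp\in\cN$. This
functional has no terms of degree $\le m$. The terms of degree $m+1$ and $m+2$ in $XF'=-XF^\sharp$ give
\begin{equation}\label{eq:third}
AF'_{m+1}=0,\qquad AF'_{m+2}=-YF'_{m+1}-\sum_j\Phi_j\,YW_{v^j}.
\end{equation}
By Proposition \ref{prop:free}, $F'_{m+1}\in\cS$.

Choose $f_0$ supported in $\{2<x<3\}$ such that $p:=\sum_j\Phi_j(f_0)v^j$ has degree at least three. From now on the subscripts of
$z_i=(x_i,v_i)$ label three particles. Put $v_{ij}:=v_i-v_j$ and
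\[
c_p:=\sum_{(i,j,k)}\varepsilon_{ijk}\,\frac{\partial_1b_p(v_i,v_j)}{v_{ij}\,v_{ik}^2},
\]
where the sum runs over the permutations of $(1,2,3)$ and $\varepsilon_{ijk}$ is the sign. If $\deg p\le 2$, then $c_p=0$. For
$p=v^3/3$ we have $\partial_1b_p=1$ and
\[
c_p=-\frac{v_{23}^3+v_{31}^3+v_{12}^3}{(v_{12}v_{23}v_{31})^2}=-\frac{3}{v_{12}v_{23}v_{31}}.
\]
Since $(\partial_{v_1}+\partial_{v_2}+\partial_{v_3})c_p=c_{p'}$, it follows that $c_p\not\equiv 0$ for our polynomial $p$.

Choose distinct $v_i^0$ at which $c_p\ne 0$. Choose $\tau>0$ so small that $|tv_i^0|<1$ and $\supp f_0^t\subseteq\{x>1\}$ for
$|t|\le\tau$. In a small neighborhood of the point $z_i=(0,v_i^0)$, $i=1,2,3$, consider the distributions
\[
\Xi_t(g_1\otimes g_2\otimes g_3):=d^3F'_{m+2}(f_0^t)(g_1^t,g_2^t,g_3^t).
\]
At the times $\pm\tau$ the four clouds are separated in $x$. By \eqref{eq:separated} there is $M\ge 2$ such that
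\begin{equation}\label{eq:wave}
(\partial_{v_1}^2-\tau^2\partial_{x_1}^2)^M(\Xi_\tau-\Xi_{-\tau})=0.
\end{equation}

The difference $\Xi_\tau-\Xi_{-\tau}$ is the integral over $[-\tau,\tau]$ of the third variational derivative of the right side of
the second equation in \eqref{eq:third}, taken at $f_0^t$ and evaluated along the three free trajectories. These trajectories are
distinct in phase space and stay to the left of $f_0^t$. Consider first the terms that come from $YF'_{m+1}$, or in which at most two
of the three derivatives fall on $YW_{v^j}$. Each is a sum of smooth functions multiplied by at most one factor
$\operatorname{sgn}(x_i-x_j+tv_{ij})$. Their integrals are smooth, because the crossing times $t_{ij}:=-(x_i-x_j)/v_{ij}$ are smooth
and lie in $(-\tau,\tau)$.

Since $\Phi_j(f_0^t)=\Phi_j(f_0)$, the remaining term is the third variational derivative of $-YW_p$, namely
\[
\gamma^2\sum_{(i,j,k)}\operatorname{sgn}(x_i-x_k)\,|x_i-x_j|\,\partial_1b_p(v_i,v_j).
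\]
Along the trajectories the first two factors become
$\operatorname{sgn}(v_{ik})|v_{ij}|\operatorname{sgn}(t-t_{ik})|t-t_{ij}|$. Up to a smooth function,
\[
\int_{-\tau}^\tau\operatorname{sgn}(t-t_{ik})|t-t_{ij}|\,dt=-(t_{ik}-t_{ij})|t_{ik}-t_{ij}|.
\]
Moreover,
\[
t_{ik}-t_{ij}=\frac{\varepsilon_{ijk}\,\beta}{v_{ij}v_{ik}},\qquad\beta:=v_{23}x_1+v_{31}x_2+v_{12}x_3.
\]
Hence $\Xi_\tau-\Xi_{-\tau}$ equals $-\gamma^2c_p\,\beta|\beta|$ plus a smooth function.

At our point we have $\beta=0$, $\partial_{v_1}\beta=0$, $\partial_{x_1}\beta\ne 0$, and $c_p\ne 0$. So the most singular term on the
left side of \eqref{eq:wave} is a non-zero multiple of $\delta^{(2M-3)}(\beta)$. This contradiction proves the proposition.
\end{proof}

\section{Classification of the first integrals}\label{sec:classification}
In this section we pass from the lowest term of a first integral to the integral itself. We need two results from commutative
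algebra.

\begin{itemize}
\item[(A)] \cite[Theorem 2.2]{ESS}. Let $\mathcal{R}$ be a commutative non-negatively graded $\C$-algebra with
$\mathcal{R}_0=\C$. Assume that for each non-zero homogeneous $F$ of positive degree there is a homogeneous derivation of negative
degree that does not annihilate $F$. Then $\mathcal{R}$ is a polynomial ring, possibly in infinitely many variables.
\item[(B)] \cite{DML}. The kernel of the derivation $\sum_iP_i\,\partial_{Q_i}$ of $\C[Q_1,\dots,Q_d,P_1,\dots,P_d]$ is generated by
the $P_i$ and the $Q_iP_j-Q_jP_i$.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{th:VP} and Theorem \ref{th:general}]
Let $y$ be the list of functionals $C_k,P,J,K,Q$, to which we add $D$ and $I$ if $V=c|x|^{-2}$. By Lemma \ref{lem:free} they are
algebraically independent. We give $C_k$ weight $k$, and all the other variables weight one. For a polynomial $\Phi$ we write
$\Phi[K]:=\Phi(y)$, and we write $\Phi[H]$ for the same expression with $K$ replaced by $H$. Put $\mathfrak{d}:=P\cdot\partial_Q$, or
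$\mathfrak{d}:=P\cdot\partial_Q+D\partial_I+2K\partial_D$ if $V=c|x|^{-2}$. Then
\[
A(\Phi[K])=(\mathfrak{d}\Phi)[K],\qquad X(\Phi[H])=(\mathfrak{d}\Phi)[H].
\]
In particular, $\Phi[H]$ is a first integral whenever $\mathfrak{d}\Phi=0$.

Conversely, let $F\ne 0$ be a polynomial first integral of degree $N$, with lowest term $F_m$. Then $AF_m=0$ and $YF_m=-AF_{m+1}$.
By Propositions \ref{prop:order} and \ref{prop:free}, together with Proposition \ref{prop:two-body} or \ref{prop:three-body}, we have
$F_m=\Phi^m[K]$, where $\Phi^m$ has weight $m$ and $\mathfrak{d}\Phi^m=0$. So $F-\Phi^m[H]$ is a polynomial first integral with no terms
of degree $\le m$. Repeating the argument, we obtain polynomials $\Phi^n\in\ker\mathfrak{d}$ of weight $n$ such that
$F=\sum_n\Phi^n[H]$ in each degree. Since $H=K+W$, this means that
\begin{equation}\label{eq:series}
F_n=\sum_{j\ge 0}\frac{1}{j!}\big(\partial_K^j\Phi^{n-j}\big)[K]\,W^j.
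\end{equation}

We claim that $W$ is transcendental over $\C[y]$. Otherwise, take a non-trivial relation $\Psi(y,W)=0$ of least degree in $W$. Then
$\Psi_W(y,W)\ne 0$ in $\cP$. The variational derivative of the relation is
\[
\Psi_W\,U_f(x)+\sum_i\Psi_{y_i}\,\delta y_i(f)(x,v)=0.
\]
For large fixed $v$ each $\delta y_i(f)$ is a polynomial in $x$ of degree at most two. Thus $\Psi_W\cdot\partial^\alpha U_f(x)=0$ for
$|\alpha|=3$, all $x$, and all $f$. Since $\cP$ is an integral domain, $\partial^\alpha V=0$, which contradicts (V2).

For $n>N$ the left side of \eqref{eq:series} vanishes, so by the claim $\Phi^n=0$. Hence $F=\Phi[H]$ with a polynomial
$\Phi\in\ker\mathfrak{d}$. This is statement (ii), and by (B) it gives statement (i).

It remains to prove (iii). Directional derivatives along elements of $\cD$ are derivations of $\cP$ of degree $-1$, and only the
constants are annihilated by all of them. By (A), $\cP$ is a unique factorization domain. Write a non-zero rational first integral as
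$F/G$ with coprime $F$ and $G$. From $G\,XF=F\,XG$ we get $XF=\lambda F$ and $XG=\lambda G$ for some $\lambda\in\cP$. By
Proposition \ref{prop:order}, $\lambda$ is a constant and $F\in\cN$. The lowest term of $F$ satisfies $AF_m=\lambda F_m$, so
$\lambda=0$ by Proposition \ref{prop:free}. Thus $F$ and $G$ are first integrals.
\end{proof}

\section{The Hartree equation}\label{sec:hartree}
In this section we adapt the argument to \eqref{eq:hartree}. Now $A$, $L_U$, and $\Pi_j$ are the derivatives along the vector fields
$\frac{i}{2}\Delta u$, $-iUu$, and $-\partial_ju$. We put $B_j:=L_{-x_j}$ and $U_u:=V*|u|^2$, and we define $Y$ and $\cN$ as before.
The kicks $u\mapsto e^{-isU}u$ preserve $U_u$, and $Y$ raises the degree by two. The space $\cL$ consists of the functionals
$\int\bar u\Op(e)u\,dx$ with polynomial $e$, and again $\cS=\Sym\cL$ by Lemma \ref{lem:free}. On Weyl symbols $A$, $\Pi_j$, $B_j$ act as
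$v\cdot\nabla_x$, $\partial_{x_j}$, $\partial_{v_j}$, and
\begin{equation}\label{eq:moyal}
L_{e^{\kappa\cdot x}}:\ e\mapsto i\,e^{\kappa\cdot x}\big(e(x,v+i\kappa/2)-e(x,v-i\kappa/2)\big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{th:hartree}]
Let $F\ne 0$ be a polynomial first integral.

{\em Step 1: finite order.} Step 2 in the proof of Proposition \ref{prop:order} applies with $\lambda=0$, since $U_{g+sh}-U_g$ is a
polynomial in $s$ that vanishes at $s=0$. It gives $L_{U_g}^MF=0$ for all $g$. Let $\rho,\chi\in C^\infty_c(\R^d,\R)$ with $\chi=1$ on
$\supp\rho$. For large $s$ the function $\rho+s\chi^2=\chi^2(\rho+s)$ has the form $|g|^2$. Since the identity is polynomial in $s$, it
holds for $U=V*\rho$. By density, $F\in\cN$. Constant $U$ show that $F$ contains only terms of equal degree in $u$ and $\bar u$.

{\em Step 2: the lowest term $G$ belongs to $\cS$.} Its kernel $T(x,y)$, with $x,y\in(\R^d)^m$, can be taken symmetric in $x$ and in
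$y$ separately. It satisfies
\[
(\Delta_x-\Delta_y)T=0,\qquad\Big(\sum_iU(x_i)-\sum_iU(y_i)\Big)^MT=0\quad\text{for all }U.
\]
So on $\supp T$ the point $y$ is a permutation of $x$. Let $\Omega$ be the connected set on which the $x_i$ are distinct. Take $U$ linear
near one $x_i$ and zero near the others. This shows that, near the diagonal of $\Omega\times\Omega$, $T$ is the kernel of a differential
operator of bounded order with distributional coefficients.

The Weyl symbol $a$ of this operator satisfies $v\cdot\nabla_xa=0$, and $\partial_{v_j}^Ma=0$ for every coordinate. Hence
$0=(v\cdot\nabla_x)^M\partial_{v_j}^Ma=(-1)^MM!\,\partial_{x_j}^Ma$, and $a$ is a polynomial. Subtract from $G$ the corresponding
$A$-invariant element of $\cS$. The remaining kernel is annihilated by $\Delta_x-\Delta_y$, and it is supported in a finite union of
hyperplanes defined by equations in $x$ alone. If it is not zero, choose a point of its support that lies on the fewest of these
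hyperplanes. Near this point the support lies in one of them. This is impossible, since the hyperplanes are non-characteristic.
Thus $G\in\cS$.

{\em Step 3: the obstruction.} We follow Section \ref{sec:two-body} with $u=u_0+u_1+u_2$, $u_i\in C^\infty_c(O_i)$. Locally constant
$U$ show that the elements of $\cN$ are invariant under separate phase rotations of the $u_i$. So is $YG$. On functionals with this
invariance the commutation relations of Section \ref{sec:two-body} hold, and therefore so does Lemma \ref{lem:elimination}.

In the proof of Lemma \ref{lem:exponentials} only the case $k=1$ occurs. We read ``linear in $f_i$'' as ``of degree one in $u_i$ and in
$\bar u_i$'', and we use the Weyl symbol in place of the variational derivative. The functions $|u_2|^2$ span $C^\infty_c(O_2)$, so
\eqref{eq:exterior} and the conclusion of the lemma hold unchanged. By \eqref{eq:moyal}, every symbol $e$ in $E(G)$ satisfies
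\[
(\kappa+\nabla_x)\wedge\nabla_v\big(e(x,v+i\kappa/2)-e(x,v-i\kappa/2)\big)=0,\qquad\kappa\in\Sigma.
\]
The terms of highest degree in $v$ give \eqref{eq:hessian} for the principal part of $e$. Hence $e$ has the form \eqref{eq:e}. The rest
of the proof of Proposition \ref{prop:two-body} uses only the action of $A$ on symbols and the formulas for $Y$ on the classical
quantities. These are the same for both equations.

{\em Step 4: termination.} The iteration of Section \ref{sec:classification} applies once we know that $W$ is transcendental over
$\C[y]$. Let $e_1,\dots,e_r$ be the symbols of the variables $y$. By the Jacobian criterion, it suffices to find $u$ for which
$\Op(e_1)u,\dots,\Op(e_r)u$ and $U_uu$ are linearly independent.

The set $\Sigma$ is infinite. So by \eqref{eq:Sigma} there are $r+1$ derivatives of $V$ that are linearly independent on
$\{|x|>\epsilon\}$ for some $\epsilon>0$. As in the proof of Lemma \ref{lem:free}, choose $u_1$ supported in $\{|x|<\epsilon\}$ such that
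$u_1(0)\ne 0$ and the $\Op(e_i)u_1$ are linearly independent. Let $u_2$ range over $C^\infty_c(\{|x|>\epsilon\})$. The jets at the origin
show that the functions $U_{u_2}u_1$ span a space of dimension greater than $r$. So for some $u_2$ the function $U_{u_2}u_1$ is not in the
span of the $\Op(e_i)u_1$. Then $u=u_1$ or $u=u_1+u_2$ has the required property.
\end{proof}

\appendix
\section{Appendix: Auxiliary results}\label{appendix}
Here we prove the three lemmas on local functionals and on the potential that were used above. The first one holds for functions on an
open subset of any Euclidean space, with values in $\R$ or in $\C=\R^2$.

\begin{lemma}\label{lem:free}
Linearly independent local functionals $\ell_1,\dots,\ell_r$ on $C^\infty_c(\Omega)$ are algebraically independent.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:free}]
The $\delta\ell_i$ are linearly independent continuous functions on a space of jets over $\Omega$. So there are $r$ jets at which their
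values form an invertible matrix. After a small perturbation these jets have distinct base points, and then they are the jets of a single
$f\in C^\infty_c(\Omega)$. The differentials $d\ell_i(f)$ are linearly independent. Hence the restrictions of the $\ell_i$ to a suitable
$r$-dimensional affine subspace through $f$ are polynomials with non-zero Jacobian.
\end{proof}

The next lemma is the standard description of the local Casimirs (cf. \cite{YHM}).

\begin{lemma}\label{lem:casimir}
If $\ell\in\cL$ has degree $k$ and $\{f,\delta\ell(f)\}=0$ for all $f\in\cD$, then $\ell$ is a multiple of $C_k$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:casimir}]
Let $a:=\delta\ell$, and denote the jet variables by $f_\alpha$. Suppose that $a$ has order $r\ge 1$. The derivatives of order $r+1$ enter
$\{f,a\}$ linearly, with symbol
\[
\sigma(df,\zeta)\sum_{|\alpha|=r}\frac{\partial a}{\partial f_\alpha}\,\zeta^\alpha.
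\]
This polynomial in $\zeta$ must vanish. Its first factor is non-zero when $df\ne 0$, so the second vanishes identically, which is a
contradiction. Thus $a=a(z,f)$. Now $\{f,a\}=\sigma(df,\partial_za)=0$ gives $\partial_za=0$, and $a$ is a multiple of $f^{k-1}$.
\end{proof}

\begin{lemma}\label{lem:quadric}
Assume that $d\ge 2$. There is $c_0\in\C$ such that $\Sigma:=\{\kappa\in\C^d\setminus\{0\}\,|\,\kappa\cdot\kappa=c_0\}$ has the following
properties.
\begin{itemize}
\item[(i)] The implication \eqref{eq:Sigma} holds.
\item[(ii)] $\Sigma$ spans $\C^d$, and any two of its points are joined by a finite chain in $\Sigma$ whose consecutive members satisfy
$\kappa\cdot\kappa'\ne 0$.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:quadric}]
Let $Z\subseteq\C^d$ be the zero set of the ideal of polynomials $p$ with $p(\partial)V=0$ on $\R^d\setminus\{0\}$. If $Z\subseteq\{0\}$, then
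by the Nullstellensatz all derivatives of $V$ of high order vanish on the connected set $\R^d\setminus\{0\}$. Then $V$ equals a polynomial
almost everywhere, which contradicts (V2). So $Z$ contains some $\kappa\ne 0$, and we put $c_0:=\kappa\cdot\kappa$.

Since $V$ is radial, $Z$ is invariant under $O(d,\R)$, and hence under its Zariski closure $O(d,\C)$. By Witt's theorem this group acts
transitively on $\Sigma$. Thus $\Sigma\subseteq Z$, which is (i).

If $d\ge 3$ or $c_0\ne 0$, the quadric is irreducible and lies in no hyperplane. So it does not lie in the union of two hyperplanes, and
(ii) follows. If $d=2$ and $c_0=0$, then $\Sigma$ consists of the non-zero multiples of $(1,i)$ and $(1,-i)$. These two vectors form a
basis and are not orthogonal.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Benney} D. Benney, {\em Some properties of long nonlinear waves}, Stud. Appl. Math., $\bf 52$(1973), 45-50

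\bibitem{Bruns} H. Bruns, {\em \"Uber die Integrale des Vielk\"orper-Problems}, Acta Math., $\bf 11$(1887), 25-96

\bibitem{DML} V. Drensky, L. Makar-Limanov, {\em The conjecture of Nowicki on Weitzenb\"ock derivations of polynomial algebras},
J. Algebra Appl., $\bf 8$(2009), no. 1, 41-51

\bibitem{ESS} D. Erman, S. Sam, A. Snowden, {\em Big polynomial rings and Stillman's conjecture},
Invent. Math., $\bf 218$(2019), 413-439

\bibitem{FCP} J.-B. Fouvry, P.-H. Chavanis, C. Pichon, {\em Kinetic theory of one-dimensional homogeneous long-range interacting
systems with an arbitrary potential of interaction}, Phys. Rev. E, $\bf 102$(2020), 052110

\bibitem{Gurevich} B. Gurevich, {\em Asymptotically additive integrals of the motion of particles with pairwise interaction},
Trudy Moskov. Mat. Obshch., $\bf 52$(1989), 175-228

\bibitem{GS} B. Gurevich, Yu. Suhov, {\em Stationary solutions of the Bogoliubov hierarchy equations in classical statistical
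mechanics. 1}, Comm. Math. Phys., $\bf 49$(1976), 63-96, and its sequels

\bibitem{Hormander} L. H\"ormander, {\em The analysis of linear partial differential operators I}, Springer, 1990

\bibitem{IPWW} A. Ionescu, B. Pausader, X. Wang, K. Widmayer, {\em On the asymptotic behavior of solutions to the Vlasov--Poisson
system}, IMRN, $\bf 2022$, no. 12, 8865-8889

\bibitem{JT} E. Julliard-Tosel, {\em Bruns' theorem: the proof and some generalizations},
Celestial Mech. Dynam. Astronom., $\bf 76$(2000), 241-281

\bibitem{LB} D. Lynden-Bell, {\em Statistical mechanics of violent relaxation in stellar systems},
Mon. Not. R. Astron. Soc., $\bf 136$(1967), 101-121

\bibitem{MNPRS} J. Miller, A. Nahmod, N. Pavlovi\'c, M. Rosenzweig, G. Staffilani, {\em A rigorous derivation of the Hamiltonian
structure for the Vlasov equation}, arXiv:2206.07589

\bibitem{Morrison} P. Morrison, {\em Algebra of invariants for the Vlasov--Maxwell system}, arXiv:2503.04608

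\bibitem{OPS} A. Odesskii, M. Pavlov, V. Sokolov, {\em Classification of integrable Vlasov-type equations}, arXiv:0710.5655

\bibitem{Painleve} P. Painlev\'e, {\em M\'emoire sur les int\'egrales premi\`eres du probl\`eme des $n$ corps},
Bull. Astron., $\bf 15$(1898), 81-113

\bibitem{Poincare} H. Poincar\'e, {\em Les m\'ethodes nouvelles de la m\'ecanique c\'eleste}, Tome I, Gauthier-Villars, Paris, 1892

\bibitem{Serre} D. Serre, {\em Les invariants du premier ordre de l'\'equation d'Euler en dimension trois},
Physica D, $\bf 13$(1984), 105-136

\bibitem{Sharafutdinov} V. Sharafutdinov, {\em Integral geometry of tensor fields}, VSP, Utrecht, 1994

\bibitem{YHM} T. Yudichak, B. Hern\'andez-Bermejo, P. Morrison, {\em Computing Casimir invariants from Pfaffian systems},
Phys. Lett. A, $\bf 260$(1999), 475-483

\bibitem{Zakharov} V. Zakharov, {\em Benney equations and quasiclassical approximation in the method of the inverse problem},
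Funct. Anal. Appl., $\bf 14$(1980), 89-98

\bibitem{ZS} V. Zakharov, E. Schulman, {\em On additional motion invariants of classical Hamiltonian wave systems},
Physica D, $\bf 29$(1988), 283-320

\end{thebibliography}
\end{document}
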